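\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\OPT}{OPT}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\ip}{\langle}{\rangle}

\title{Polylogarithmic Overparameterization Removes the\\ Spurious Local Minima of Multidimensional Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Metric multidimensional scaling fits $n$ points in $\RR^k$ to given dissimilarities by minimizing Kruskal's raw stress. The classical condition for the absence of spurious local minima is $k\geq n-1$, and recent low-dimensional guarantees concern a different objective based on squared distances. We prove that $k=O(r\log^5(n\Phi))$ suffices for the raw stress when the data are the distances between distinct points in $\RR^r$, where $\Phi$ is the ratio of the largest to the smallest dissimilarity. For arbitrary positive dissimilarities, increasing $k$ by a factor $1/\epsilon$ ensures that every local minimizer has at most $1+\epsilon$ times the stress of the best $r$-dimensional configuration. We also show that $k=r+1$, which suffices for squared distances, fails for the raw stress for every $r$.
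\end{abstract}

\section{Introduction}

The \emph{multidimensional scaling problem} arises in psychometrics, data visualization, graph drawing and sensor network localization \citep{Kruskal1964,BG2005}. Given dissimilarities $d_{ij}=d_{ji}\geq0$ between $n\geq2$ objects, one seeks points $x_1,\dots,x_n\in\RR^k$ whose distances match them. We collect the points as the rows of $X\in\RR^{n\times k}$. The data are \emph{exact} with ground truth $Z\in\RR^{n\times r}$ if $d_{ij}=\norm{z_i-z_j}$ for all pairs. The next two subsections review the two standard least-squares formulations.

\subsection{Multidimensional Scaling with Squared Distances}

Squared distances are linear measurements of $XX^T$. Fitting them leads to the \emph{s-stress} problem
\begin{equation}\label{eq:sstress}
\min_{X\in\RR^{n\times k}}\sum_{i<j}\left(\norm{x_i-x_j}^2-d_{ij}^2\right)^2.
\end{equation}
Even for exact data, \eqref{eq:sstress} can have spurious (that is, non-global) local minima when $k=r$ \citep{Song2025,CMRB2025}. They disappear when the search dimension $k$ is increased. \citet{CMRB2025} proved this for $k$ of order $r+\sqrt{rn}$, and \citet{Cris2026} for $k\geq2(r+1)$. The sharp statement is the following.

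\begin{theorem}[\citealp{YZ2026}]\label{thm:yz}
For exact data and $k\geq r+1$, the problem \eqref{eq:sstress} has no spurious local minima.
\end{theorem}

\subsection{Multidimensional Scaling with Raw Distances}

The more common formulation fits the distances themselves by minimizing Kruskal's \emph{raw stress}:
\begin{equation}\label{eq:stress}
\min_{X\in\RR^{n\times k}}f(X),\qquad f(X)=\sum_{i<j}\left(\norm{x_i-x_j}-d_{ij}\right)^2.
\end{equation}
This is the objective of the SMACOF algorithm \citep{deLeeuw1977}. It is a low-rank matrix recovery problem whose measurements are nonlinear and nonsmooth functions of $XX^T$. Its spurious local minima have been studied for decades \citep{GH1996,TM1997}, and the classical positive result concerns full-dimensional scaling.

\begin{theorem}[\citealp{deLeeuw1993,GH1996}]\label{thm:full}
If $k\geq n-1$, the problem \eqref{eq:stress} has no spurious local minima.
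\end{theorem}

Theorem~\ref{thm:full} requires about $n^2$ variables, even for planar data. To our knowledge, it has remained open whether a dimension much smaller than $n$ removes the spurious local minima of \eqref{eq:stress}, and in particular whether one extra dimension does. The proof of Theorem~\ref{thm:yz} does not transfer, because it relies on exact identities for a quartic polynomial. Conditions based on the restricted isometry property (RIP) do not apply either, because the curvature of $f$ as a function of $XX^T$ is unbounded.

This paper answers both questions. One extra dimension is not enough, whereas a polylogarithmic multiple of $r$ is. The positive result extends to dissimilarities that are noisy or not Euclidean at all.

\subsection{Notations}

For a quantity $v$ indexed by the points, $v_{ij}$ or $[v]_{ij}$ denotes the difference $v_i-v_j$. Given $X\in\RR^{n\times k}$ and $Z\in\RR^{n\times r}$, let
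\[
\rho_{ij}=\norm{x_{ij}},\qquad \zeta_{ij}=\norm{z_{ij}},\qquad E_{ij}=\rho_{ij}^2-\zeta_{ij}^2,
\]
and let $P_{ij}$ be the orthogonal projector onto $x_{ij}^\perp\subseteq\RR^k$. The symbol $f$ is used in every dimension, and $\OPT_r$ is the minimum of $f$ over $\RR^{n\times r}$. The largest and smallest dissimilarities are $d_{\max}$ and $d_{\min}$. We write $\norm{\cdot}$ for the Euclidean and spectral norms, $\norm{\cdot}_F$ for the Frobenius norm, and $\lambda_r(\cdot)$ for the $r$th largest eigenvalue. The letter $C$ denotes a universal constant that may change between occurrences, and $a\lesssim b$ means $a\leq Cb$.

\section{Related Works}

Our argument resembles the method of \citet{ZSL2019}, which \citet{BL2020} extended to nonlinear measurements. One fixes a candidate point and a ground truth, treats the problem instance as the unknown of a convex program, and excludes the candidate by exhibiting dual multipliers for its optimality conditions. In those papers the unknown is a Hessian satisfying RIP. \citet{Zhang2022} used a similar program to quantify the effect of overparameterization on strongly convex objectives. Here its analogue is the matrix of dissimilarities, and the main work is the construction of the multipliers.

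A second line of work tests the Hessian along random directions. \citet{CMRB2025} and \citet{McRae2025a} multiply a least-squares residual by a Gaussian matrix, and \citet{McRae2025b} analyzes the nonsmooth amplitude loss in phase retrieval. Our Theorem~\ref{thm:cond} is a direct adaptation of this idea. For the general result we assemble the direction from local rigid motions at many scales. Comparing rigid fits on neighboring cells is familiar from geometric rigidity in elasticity \citep{FJM2002}, and our estimate for a single fit builds on a Procrustes inequality of \citet{GJZ2017}.

Approximation algorithms for the Kamada--Kawai objective, a weighted form of \eqref{eq:stress}, are given by \citet{DHKLU2021} and \citet{BCHJL2023}. They keep the dimension fixed and use discretization or convex hierarchies, so they do not address local minimizers.

\section{Main Results}

Since $f$ is not differentiable everywhere, we first specify the points to which the guarantees apply.

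\begin{definition}
A matrix $X$ is a \emph{second-order critical point} of \eqref{eq:stress} if $\rho_{ij}>0$ whenever $d_{ij}>0$, so that $f$ is smooth near $X$, and if $\nabla f(X)=0$ and $\nabla^2f(X)\succeq0$.
\end{definition}

Every local minimizer has this property (Lemma~\ref{lem:necessary}). The next two theorems are proved in Section~\ref{sec:proofs}.

\begin{theorem}[Guarantee for Arbitrary Data]\label{thm:main}
There is a universal constant $C$ for which the following holds. Let $r\geq1$, $0<\epsilon\leq1$ and $0<\tau\leq d_{\max}$, and let $n_\tau$ be the number of pairs $i<j$ with $d_{ij}<\tau$. If
\begin{equation}\label{eq:k}
k\geq\frac{Cr}{\epsilon}\,(\log n)^3\left(\log\frac{nd_{\max}}{\tau}\right)^2,
\end{equation}
then every second-order critical point $X$ of \eqref{eq:stress} satisfies
\[
f(X)\leq(1+\epsilon)\OPT_r+\epsilon\tau^2n_\tau.
\]
\end{theorem}

The choice $\tau=d_{\min}$ removes the additive term.

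\begin{corollary}\label{cor:main}
Assume that $d_{\min}>0$, and let $\Phi=d_{\max}/d_{\min}$. If $k\geq C\epsilon^{-1}r\log^3(n)\log^2(n\Phi)$, then every local minimizer of \eqref{eq:stress} satisfies $f(X)\leq(1+\epsilon)\OPT_r$. In particular, for exact data there are no spurious local minima when $k\geq Cr\log^3(n)\log^2(n\Phi)$.
\end{corollary}

For fixed $r$ and $\Phi$ polynomial in $n$, this lowers the dimension in Theorem~\ref{thm:full} from $n-1$ to $O(\log^5n)$ for exact data. No randomness, incoherence or conditioning of $Z$ is assumed. If $Z$ is well conditioned, the logarithms can be avoided.

\begin{theorem}[Guarantee for Well-Conditioned Data]\label{thm:cond}
Assume that the data are exact, $\sum_iz_i=0$ and $\lambda=\lambda_r(Z^TZ)/n>0$. If $k>1+3d_{\max}^2/\lambda$, then $f(X)=0$ at every second-order critical point of \eqref{eq:stress}.
\end{theorem}

For points drawn uniformly from a ball, this threshold tends to $12r+25$ as $n\to\infty$. Our last result, proved in Section~\ref{sec:example}, shows that Theorem~\ref{thm:yz} is false for the raw stress.

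\begin{theorem}[Failure of One Extra Dimension]\label{thm:example}
For every $r\geq1$ and infinitely many $n$, there is a nonempty open set of ground truths $Z\in\RR^{n\times r}$ for which the problem \eqref{eq:stress} with exact data and $k=r+1$ has a spurious local minimizer.
\end{theorem}

We do not determine the exact threshold. The logarithms in \eqref{eq:k} may be unnecessary, and we have not optimized the constant $C$.

\section{Spurious Local Minima with One Extra Dimension}\label{sec:example}

In the following construction, heavily repeated anchors confine two points to a circle. The two points are placed in the wrong order, and the kink of the stress at zero distance keeps them from passing each other.

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Choose affinely independent $a_1,\dots,a_r\in\RR^{r-1}$ with $a_1=0$. Consider first a ground truth of $r+3$ points in $\RR^{r-1}\times\RR$, consisting of the anchors $(a_l,0)$ and the free points $(0,1)$, $(0,-1)$ and $(0,R)$. Write its stress as $f_0+f_1$, where $f_0$ contains the three pairs of free points and $f_1$ contains the other pairs.

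Suppose that a configuration in $\RR^{r-1}\times\RR^2$ has $f_1=0$. After a rigid motion its anchors are $(a_l,0)$, and the distances to the anchors force the free points to have first component zero. After a further rotation, their second components are $(\cos\theta_1,\sin\theta_1)$, $(\cos\theta_2,\sin\theta_2)$ and $(R,0)$. Thus $f_0$ becomes an even function of $\theta=(\theta_1,\theta_2)$. As $R\to\infty$, it converges with its first two derivatives, locally uniformly on $0<\theta_2<\theta_1<\pi$, to
\[
4\left(1-\sin\frac{\theta_1-\theta_2}{2}\right)^2+(1-\cos\theta_1)^2+(1+\cos\theta_2)^2.
\]
At the point with $\cos\theta_1=-1/3$ and $\cos\theta_2=1/3$ we have $\sin((\theta_1-\theta_2)/2)=1/3$. There the limit has value $16/3$, zero gradient and Hessian
\[
\frac19\begin{bmatrix}28&-20\\-20&28\end{bmatrix}\succ0.
\]
Hence we can fix a large $R$ for which $f_0$ has a strict local minimizer in $\theta$ nearby, with value $v_0>0$. Let $X^0$ be the corresponding configuration, and let $\mathcal K$ be the closed $\eta$-neighborhood of its orbit under rigid motions. Put $\beta=1/(2r+4)$. For small $\eta$, the following hold:
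\begin{itemize}
\item $f_0>0$ on $\mathcal K$;
\item $f_0>v_0$ at every boundary point of $\mathcal K$ with $f_1=0$;
\item $d_{ij}<(1+\beta)\rho_{ij}$ on $\mathcal K$ for every pair containing an anchor.
\end{itemize}
Since $\mathcal K$ is compact up to translations, $f_0+mf_1>v_0$ on its boundary for all large $m$.

Now replace each anchor by a group of $m$ copies, so that $n=rm+3$. For $X\in\RR^{n\times(r+1)}$, let $\bar X$ be obtained by collapsing each group to its mean. Let $V(X)$ be the sum of the squared distances from the copies to their means. Define
\[
\mathcal K'=\{X:\bar X\in\mathcal K,\ V(X)\leq\eta'\},
\]
where $\eta'>0$ is independent of $m$ and so small that $d_{ij}\leq(1+\beta)\rho_{ij}$ on $\mathcal K'$ for all pairs containing a copy.

The pairs within groups contribute $mV(X)$ to $f(X)$. For $d>0$, the Hessian of $u\mapsto(\norm u-d)^2$ is at least $-2\beta I$ wherever $d\leq(1+\beta)\norm u$. Expand the remaining terms around the group means. The linear terms cancel, which gives on $\mathcal K'$
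\begin{align*}
f(X)&\geq f_0(\bar X)+mf_1(\bar X)+\bigl(m-\beta((r-1)m+3)\bigr)V(X)\\
&\geq f_0(\bar X)+mf_1(\bar X)+\frac m2V(X).
\end{align*}
For large $m$, it follows that $f>0$ on $\mathcal K'$ and $f>v_0$ on its boundary. The configuration $X^0$ with repeated anchors is an interior point with $f=v_0$. So the minimum of $f$ over $\mathcal K'$ is positive and strictly smaller than its minimum over the boundary. Both strict inequalities persist under small perturbations of $Z$. They yield a local minimizer with positive stress, whereas the global minimum is zero.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

We first write the optimality conditions as constraints on the data. We then combine them, using simple multipliers for Theorem~\ref{thm:cond} and multiscale ones for Theorem~\ref{thm:main}.

\subsection{Necessary Conditions for Local Minima}

\begin{lemma}\label{lem:necessary}
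Every local minimizer of \eqref{eq:stress} is a second-order critical point. At a second-order critical point $X$, put $w_{ij}=d_{ij}/\rho_{ij}$, with $w_{ij}=0$ if $d_{ij}=0$. Then $d_{ij}=w_{ij}\rho_{ij}$, and
\begin{align}
\sum_{i<j}(1-w_{ij})\ip{x_{ij},g_{ij}}&=0,\qquad\forall g_1,\dots,g_n\in\RR^k,\label{eq:first}\\
\sum_{i<j}\left(\norm{y_{ij}}^2-w_{ij}\norm{P_{ij}y_{ij}}^2\right)&\geq0,\qquad\forall y_1,\dots,y_n\in\RR^k.\label{eq:second}
\end{align}
\end{lemma}
\begin{proof}
The first claim is due to \citet{deLeeuw1984}. The function $f$ is a quadratic plus the concave terms $-2d_{ij}\norm{x_{ij}}$. If $\rho_{ij}=0<d_{ij}$ and $y_{ij}\neq0$, then
\[
f(X+tY)+f(X-tY)-2f(X)\leq-4d_{ij}\norm{y_{ij}}\abs t+O(t^2),
\]
so $X$ is not a local minimizer. The left-hand sides of \eqref{eq:first} and \eqref{eq:second} are one half of the first and second directional derivatives of $f$.
\end{proof}

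For comparison with \citet{BL2020}, fix $X$ and $Z$ and regard the instance as unknown. The conditions \eqref{eq:first} and \eqref{eq:second} and the gap $f(X)-f(Z)$ are all affine in $(w_{ij})$. Therefore, finding the largest gap for which $X$ is second-order critical is a semidefinite program. A multiplier for \eqref{eq:first} is a family $(g_i)$. A multiplier for \eqref{eq:second} is a positive semidefinite matrix, which we describe as the covariance of a random family $(y_i)$. Throughout, $G\in\RR^{k\times r}$ has independent standard normal entries.

We need one inequality relating distances to Gram matrices. Let $\mu_1,\dots,\mu_n>0$, and assume $\sum_i\mu_ix_i=0$ and $\sum_i\mu_iz_i=0$. Put $D=\diag(\sqrt{\mu_1},\dots,\sqrt{\mu_n})$, $K=XX^T-ZZ^T$ and $\Delta=DKD$. Since $E_{ij}=K_{ii}+K_{jj}-2K_{ij}$ and $\sum_j\mu_jK_{ij}=0$,
\begin{equation}\label{eq:gram}
\sum_{i,j}\mu_i\mu_jE_{ij}^2=\sum_{i,j}\mu_i\mu_j(K_{ii}+K_{jj})^2+4\norm\Delta_F^2\geq4(\tr\Delta)^2+4\norm\Delta_F^2.
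\end{equation}

\subsection{Guarantee for Well-Conditioned Data}

\begin{proof}[Proof of Theorem~\ref{thm:cond}]
Translate $X$ so that $\sum_ix_i=0$. Condition \eqref{eq:first} says that $nx_i=\sum_jw_{ij}x_{ij}$. Hence $\norm{x_i}\leq d_{\max}$ and $\rho_{ij}\leq2d_{\max}$.

Let $U$ be obtained by projecting the columns of $Z$ onto the orthogonal complement of the column space of $X$. Its rows sum to zero. Taking $y_i=Gu_i$ in \eqref{eq:second} and averaging over $G$ gives
\begin{equation}\label{eq:simple}
0\leq n\norm U_F^2+(k-1)\sum_{i<j}(1-w_{ij})\norm{u_{ij}}^2.
\end{equation}
By \eqref{eq:first}, the columns of $X$ lie in the kernel of the quadratic form $v\mapsto\sum_{i<j}(1-w_{ij})v_{ij}^2$. Since $\zeta_{ij}=d_{ij}$,
\[
\sum_{i<j}(1-w_{ij})\norm{u_{ij}}^2=-\sum_{i<j}(1-w_{ij})E_{ij}
=-\sum_{\substack{i<j\\\rho_{ij}>0}}\frac{E_{ij}^2}{\rho_{ij}(\rho_{ij}+d_{ij})}\leq-\frac{1}{6d_{\max}^2}\sum_{i<j}E_{ij}^2.
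\]
Moreover, \eqref{eq:gram} with unit weights gives
\[
\frac12\sum_{i<j}E_{ij}^2\geq\norm{XX^T-ZZ^T}_F^2\geq\norm{UZ^T}_F^2\geq n\lambda\norm U_F^2.
\]
If $k-1>3d_{\max}^2/\lambda$, these two bounds are compatible with \eqref{eq:simple} only when every $E_{ij}$ is zero.
\end{proof}

\subsection{Guarantee for Arbitrary Data}

The direction used above may change the distances inside a cluster that is already fitted correctly. This cost cannot be bounded by the stress when $Z$ is flat or clustered. The next lemma supplies multipliers without this defect.

\begin{lemma}\label{lem:certificate}
Let $k\geq r$, $X\in\RR^{n\times k}$, $Z\in\RR^{n\times r}$ and $\tau>0$. Define
\[
\delta_{ij}=\sqrt{\rho_{ij}^2+\zeta_{ij}^2+\tau^2},\qquad L=\log\frac{n\max_{i<j}\delta_{ij}}{\tau},\qquad\mathcal A=(\log n)^3\sum_{i<j}\frac{E_{ij}^2}{\delta_{ij}^2}.
\]
There are Gaussian random vectors $y_i\in\RR^k$, deterministic vectors $g_i\in\RR^k$ and numbers $\beta_{ij}\geq0$ such that:
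\begin{enumerate}
\item $\sum_{i<j}\delta_{ij}^{-2}\,\EE\ip{x_{ij},y_{ij}}^2\lesssim rL^2\mathcal A$;
\item the numbers $Q_{ij}=\EE\norm{y_{ij}}^2-k\zeta_{ij}^2-\ip{x_{ij},g_{ij}}$ satisfy $\sum_{i<j}\delta_{ij}^{-2}Q_{ij}^2\lesssim r^2L^4\mathcal A\log n$;
\item $\sum_{i<j}\beta_{ij}^2\lesssim L^2\mathcal A$, and with $\nu_{ij}=L\delta_{ij}+\beta_{ij}$, every pair satisfies
\[
\norm{g_{ij}}\lesssim rL\nu_{ij},\qquad\EE\norm{y_{ij}}^2\leq k\zeta_{ij}^2+Cr\nu_{ij}^2,\qquad\EE\norm{P_{ij}y_{ij}}^2\geq k\zeta_{ij}^2-Cr\zeta_{ij}\nu_{ij}.
\]
\end{enumerate}
\end{lemma}

The main term $k\zeta_{ij}^2$ grows with $k$, while none of the errors does. We deduce the theorem first and prove the lemma in Section~\ref{sec:construction}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Z\in\RR^{n\times r}$ attain $\OPT_r$. We may assume $f(Z)\leq f(X)$. Taking $g_i=x_i$ in \eqref{eq:first} gives $\sum\rho_{ij}^2=\sum d_{ij}\rho_{ij}$. Consequently,
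\begin{equation}\label{eq:gap}
f(Z)-f(X)=\sum_{i<j}T_{ij},\qquad T_{ij}=\zeta_{ij}^2-2d_{ij}\zeta_{ij}+d_{ij}\rho_{ij}.
\end{equation}
It also follows that $f(Z)\leq f(X)\leq\sum d_{ij}^2$. Hence $\delta_{ij}\lesssim nd_{\max}$ and $L\lesssim\log(nd_{\max}/\tau)$. Define
\[
e_{ij}=(\rho_{ij}-d_{ij})^2+(\zeta_{ij}-d_{ij})^2+\tau^2\mathbf 1_{\{d_{ij}<\tau\}},\qquad e=\sum_{i<j}e_{ij}=f(X)+f(Z)+\tau^2n_\tau.
\]
Since $E_{ij}^2/\delta_{ij}^2\leq2(\rho_{ij}-\zeta_{ij})^2\leq4e_{ij}$, we have $\mathcal A\lesssim e\log^3n$. Take the multipliers of Lemma~\ref{lem:certificate}, and let
\[
H_{ij}=\EE\norm{y_{ij}}^2-w_{ij}\EE\norm{P_{ij}y_{ij}}^2-(1-w_{ij})\ip{x_{ij},g_{ij}}.
\]
Lemma~\ref{lem:necessary} gives $\sum_{i<j}H_{ij}\geq0$. We compare $H_{ij}$ with $kT_{ij}$ for two kinds of pairs, omitting the subscript $ij$.

Call a pair \emph{regular} if $d\geq\tau$, $\abs{\rho-d}\leq d/2$ and $\abs{\zeta-d}\leq d/2$. Such a pair has $w\leq2$ and $\delta\leq5\rho$, so $\abs{1-w}\delta\leq5\abs{\rho-d}$. Because $(1-w)\zeta^2=T-w(\zeta-\rho)^2\leq T$,
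\[
H=(1-w)(k\zeta^2+Q)+\frac{w}{\rho^2}\EE\ip{x,y}^2\leq kT+5\abs{\rho-d}\frac{\abs Q}{\delta}+\frac{50}{\delta^2}\EE\ip{x,y}^2.
\]
By the Cauchy--Schwarz inequality and parts 1 and 2 of the lemma, the last two terms sum to at most $CrL^2e\log^3n$.

A pair that is not regular has $\max\{d,\tau\}\leq2\sqrt{e_{ij}}$, and therefore $\delta^2\lesssim e_{ij}$. Over these pairs, $\sum\nu^2\lesssim L^2e\log^3n$. Define $\alpha\geq0$ by $k\alpha^2=\EE\norm{Py}^2$. Part 3 gives $\alpha^2\geq\zeta(\zeta-Cr\nu/k)$, which implies $\alpha\geq\zeta-Cr\nu/k$. Although $w$ may be arbitrarily large, the inequality $w(\alpha-\rho)^2\geq0$ shows that $w\alpha^2\geq2d\alpha-d\rho$. Hence
\[
H\leq k\zeta^2+Cr\nu^2-k(2d\alpha-d\rho)+\abs{\rho-d}\norm g\leq kT+Cr\left(\nu^2+d\nu+L\abs{\rho-d}\nu\right).
\]
By the Cauchy--Schwarz inequality, these errors also sum to at most $CrL^2e\log^3n$.

Summing over all pairs and using \eqref{eq:gap}, we obtain
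\[
f(X)-f(Z)\leq\frac{CrL^2\log^3n}{k}\left(f(X)+f(Z)+\tau^2n_\tau\right).
\]
Under \eqref{eq:k} the fraction is at most $\epsilon/3$, and rearranging proves the theorem.
\end{proof}

\subsection{Construction of the Dual Multipliers}\label{sec:construction}

We use two lemmas, proved in Appendix~\ref{sec:appendix}. The first assigns planar coordinates to the points, so that we can localize with constants independent of $k$ and $r$.

\begin{lemma}\label{lem:plane}
There are $p_1,\dots,p_n\in\RR^2$ such that $\tau/(2n^2)\leq\norm{p_{ij}}\leq\delta_{ij}$ for all $i\neq j$ and
\[
\sum_{i<j}\frac{E_{ij}^2}{\norm{p_{ij}}^2}\lesssim(\log n)^2\sum_{i<j}\frac{E_{ij}^2}{\delta_{ij}^2}.
\]
\end{lemma}

The second fits a rigid copy of $Z$ to $X$ with respect to arbitrary weights.

\begin{lemma}\label{lem:fit}
Let $\mu_1,\dots,\mu_n>0$ and $\Theta=(\sum_{i,j}\mu_i\mu_jE_{ij}^2)^{1/2}$. There are $O\in\RR^{k\times r}$ with $O^TO=I_r$ and $q\in\RR^k$ such that the residuals $h(i)=x_i-Oz_i-q$ and the matrix $S=\sum_i\mu_ih(i)h(i)^T$ satisfy $\norm S_F\leq\Theta$ and $\tr S\leq2\sqrt r\,\Theta$.
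\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:certificate}]
We expand $Z$ into localized affine functions of $X$ and turn each of them into an infinitesimal rigid motion.

\medskip\noindent\emph{Step 1: Cells.}
Let $s_m=2^{-m}\max_{i<j}\delta_{ij}$, and let $M$ be the least integer with $s_M\leq\tau/(2n^3)$. Then $M\lesssim L$. A \emph{cell} $B$ of level $m$ has scale $s_B=s_m$, a center $c_B\in\RR^2$ and a cutoff $\chi_B:\{1,\dots,n\}\to[0,1]$, defined as follows.
\begin{itemize}
\item Level $0$ has one cell $B_0$, with center $p_1$ and cutoff $1$.
\item For $0<m<M$, the centers range over $s_m\mathbb Z^2$, and $\chi_B(i)=\prod_{l=1}^2(1-\abs{(p_i-c_B)_l}/s_m)_+$. Cells whose cutoff vanishes identically are discarded.
\item Level $M$ has one cell for each $i$, with center $p_i$ and cutoff the indicator of $i$.
\end{itemize}
At each level the cutoffs sum to $1$, and at most four are nonzero at any $i$. There are thus at most $4n$ cells, and their centers are $s_m$-separated. Also, $\norm{p_i-c_B}\leq2s_B$ whenever $\chi_B(i)>0$, and $\abs{[\chi_B]_{ij}}\leq2\min\{1,\norm{p_{ij}}/s_B\}$.

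For any $c\in\RR^2$, comparing areas shows that the $l$th nearest center of level $m$ satisfies $\norm{c-c_B}^2+s_m^2\gtrsim ls_m^2$. Therefore,
\begin{equation}\label{eq:count}
\sum_{B\text{ of level }m}\frac{s_m^2}{\norm{c-c_B}^2+s_m^2}\lesssim\log n.
\end{equation}

\medskip\noindent\emph{Step 2: Local fits.}
For each cell, apply Lemma~\ref{lem:fit} with the weights
\[
\mu_j^B=\frac1{\norm{p_j-c_B}^2+s_B^2}
\]
to obtain $O_B$, $q_B$, $h_B$, $S_B$ and $\Theta_B$. For the cell of level $M$ centered at $p_i$, add $h_B(i)$ to $q_B$, so that the new residual vanishes at $i$. Since $\sum_{j\neq i}\mu_j^B\leq\mu_i^B$, the new $S_B$ is at most four times the old one in the semidefinite order. In all cases, $\norm{S_B}_F\lesssim\Theta_B$ and $\tr S_B\lesssim\sqrt r\,\Theta_B$.

We have $1/\mu_i^B+1/\mu_j^B\geq\norm{p_{ij}}^2/2$, that is, $\mu_i^B\mu_j^B\leq2(\mu_i^B+\mu_j^B)/\norm{p_{ij}}^2$. Hence \eqref{eq:count} and Lemma~\ref{lem:plane} give
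\begin{equation}\label{eq:cellenergy}
\sum_{B\text{ of level }m}s_B^2\Theta_B^2\lesssim(\log n)\sum_{i<j}\frac{E_{ij}^2}{\norm{p_{ij}}^2}\lesssim\mathcal A.
\end{equation}

\medskip\noindent\emph{Step 3: Atoms.}
An \emph{atom} of level $m\geq1$ is a pair $a=(B,B')$ of cells of levels $m$ and $m-1$ such that $\chi_a=\chi_B\chi_{B'}$ is not identically zero. It inherits $s_a$, $c_a$, $\mu^a$ and $O_a$ from $B$. Put $\Pi_a=I_k-O_BO_B^T$, $R_a=O_B-O_{B'}$ and $\Theta_a=\Theta_B+\Theta_{B'}$, and define affine maps on $\RR^k$ by
\[
\gamma_a(x)=O_B^T(x-q_B)-O_{B'}^T(x-q_{B'}),\qquad\eta_a(x)=\Pi_a(x-q_B).
\]
There is also one \emph{root atom} of level $0$, defined by the same formulas with $B=B_0$ and everything involving $B'$ omitted. Let $\phi_a=(\gamma_a,\eta_a)\in\RR^{r+k}$, and let $J_a$ be the linear part of $\phi_a$, so that $\norm{J_a}\leq3$. We abbreviate $\phi_a(x_i)$ to $\phi_a(i)$, and likewise for other affine maps.

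The cutoffs of each level sum to $1$, and the cell of level $M$ at $p_i$ fits the point $i$ exactly. Telescoping over the levels gives
\begin{equation}\label{eq:expand}
z_i=\sum_a\chi_a(i)\gamma_a(i).
\end{equation}
Only $O(L)$ atoms have $\chi_a(i)>0$ for a given $i$.

Consider a non-root atom. We have $\gamma_a(j)=O_B^Th_B(j)-O_{B'}^Th_{B'}(j)$ and $\eta_a(j)=\Pi_ah_B(j)$. Since $\norm{c_B-c_{B'}}\leq6s_B$, we also have $\mu^B\lesssim\mu^{B'}$, and each cell occurs in $O(1)$ atoms. By Step 2, the matrices $S_a=\sum_j\mu_j^a\phi_a(j)\phi_a(j)^T$ satisfy
\begin{equation}\label{eq:atomenergy}
\norm{S_a}_F\lesssim\Theta_a,\qquad\tr S_a\lesssim\sqrt r\,\Theta_a,\qquad\sum_{a\text{ of level }m}s_a^2\Theta_a^2\lesssim\mathcal A\quad(m\geq1).
\end{equation}

For a non-root atom, let $t_{ij}^a=\min\{1,\norm{p_{ij}}/s_a\}$ if $\chi_a(i)+\chi_a(j)>0$, and let $t_{ij}^a=0$ otherwise. In the first case, $s_a^2\mu_i^a\mu_j^a\gtrsim1/(\norm{p_{ij}}^2+s_a^2)$. Since $\norm{p_{ij}}\leq\delta_{ij}$,
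\begin{equation}\label{eq:cutoff}
\abs{[\chi_a]_{ij}}\lesssim t_{ij}^a\lesssim\delta_{ij}s_a\sqrt{\mu_i^a\mu_j^a}.
\end{equation}
For the root atom, $[\chi_a]_{ij}=0$.

\medskip\noindent\emph{Step 4: The direction $y$ and part 1.}
Using the same Gaussian matrix $G$ for all atoms, define
\[
\xi_a(x)=\Pi_aG\gamma_a(x)-R_aG^T\eta_a(x),\qquad y_i=\sum_a\chi_a(i)\xi_a(i).
\]
The linear part $\Pi_aGR_a^T-R_aG^T\Pi_a$ of $\xi_a$ is skew-symmetric. Using $\Pi_ax_{ij}=[\eta_a]_{ij}$ and $R_a^Tx_{ij}=[\gamma_a]_{ij}$, we find
\[
\ip{x_{ij},\xi_a(i)}=\ip{x_{ij},\xi_a(j)}=\eta_a(i)^TG\gamma_a(j)-\eta_a(j)^TG\gamma_a(i).
\]
Thus $\ip{x_{ij},y_{ij}}$ is the sum of these expressions with coefficients $[\chi_a]_{ij}$, of which $O(L)$ are nonzero. By \eqref{eq:cutoff} and \eqref{eq:atomenergy},
\begin{align*}
\sum_{i<j}\frac{\EE\ip{x_{ij},y_{ij}}^2}{\delta_{ij}^2}&\lesssim L\sum_{a\text{ non-root}}s_a^2\sum_{i,j}\mu_i^a\mu_j^a\norm{\phi_a(i)}^2\norm{\phi_a(j)}^2\\
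&=L\sum_{a\text{ non-root}}s_a^2(\tr S_a)^2\lesssim rL^2\mathcal A.
\end{align*}

\medskip\noindent\emph{Step 5: The multiplier $g$ and part 2.}
For $u,u'\in\RR^r$ and $v,v'\in\RR^k$,
\begin{align*}
\EE\ip{\Pi_aGu,\Pi_bGu'}&=\left(k-2r+\norm{O_a^TO_b}_F^2\right)\ip{u,u'},\\
\EE\ip{R_aG^Tv,R_bG^Tv'}&=\tr(R_a^TR_b)\ip{v,v'},\\
\EE\ip{\Pi_aGu,R_bG^Tv'}&=\ip{v',\Pi_aR_bu}.
\end{align*}
In the expansion of $\EE\norm{y_{ij}}^2$, the terms with coefficient $k$ add up to $k\zeta_{ij}^2$ by \eqref{eq:expand}. All other coefficients are $O(r)$. Write $a\preceq b$ if the level of $a$ is at most that of $b$. After merging the terms $(a,b)$ and $(b,a)$ for atoms of different levels,
\begin{equation}\label{eq:secondmoment}
\EE\norm{y_{ij}}^2-k\zeta_{ij}^2=\sum_{a\preceq b}\ip{[\chi_a\phi_a]_{ij},N_{ab}[\chi_b\phi_b]_{ij}},
\end{equation}
where the matrices $N_{ab}$ do not depend on $i,j$ and satisfy $\norm{N_{ab}}\lesssim r$.

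Since $J_ax_{ij}=[\phi_a]_{ij}$, any vectors $v_i\in\RR^{r+k}$ satisfy the identity
\[
\ip{[\chi_a\phi_a]_{ij},v_{ij}}=\ip{x_{ij},[\chi_aJ_a^Tv]_{ij}}+[\chi_a]_{ij}\bigl(\ip{\phi_a(j),v_i}-\ip{\phi_a(i),v_j}\bigr).
\]
Apply it to each term of \eqref{eq:secondmoment} with $v=\chi_bN_{ab}\phi_b$, and set
\[
g_i=\sum_{a\preceq b}\chi_a(i)\chi_b(i)J_a^TN_{ab}\phi_b(i).
\]
The result is
\[
Q_{ij}=\sum_{a\preceq b}[\chi_a]_{ij}\bigl(\chi_b(i)\ip{\phi_a(j),N_{ab}\phi_b(i)}-\chi_b(j)\ip{\phi_a(i),N_{ab}\phi_b(j)}\bigr).
\]
This sum has $O(L^2)$ nonzero terms. None of them involves the root atom, which we exclude for the rest of this step.

Let $\omega_{ab}=s_a^2s_b^2/(\norm{c_a-c_b}^2+s_a^2)$. If $a\preceq b$ and $\chi_b(i)>0$, then $\norm{p_i-c_b}\leq2s_b\leq2s_a$, and so $s_a^2\mu_i^a\lesssim\omega_{ab}\mu_i^b$. By \eqref{eq:cutoff} and \eqref{eq:atomenergy},
\begin{align*}
\sum_{i<j}\frac{Q_{ij}^2}{\delta_{ij}^2}&\lesssim L^2\sum_{a\preceq b}\omega_{ab}\sum_{i,j}\mu_i^b\mu_j^a\ip{\phi_a(j),N_{ab}\phi_b(i)}^2\\
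&=L^2\sum_{a\preceq b}\omega_{ab}\tr(S_aN_{ab}S_bN_{ab}^T)\lesssim r^2L^2\sum_{a\preceq b}\omega_{ab}(\Theta_a^2+\Theta_b^2).
\end{align*}
Fix the levels of $a$ and $b$. From \eqref{eq:count} and $s_b\leq s_a$, we get $\sum_a\omega_{ab}\lesssim s_b^2\log n$ and $\sum_b\omega_{ab}\lesssim s_a^2\log n$. Each of the $O(L^2)$ pairs of levels therefore contributes $O(\mathcal A\log n)$ to the last sum, which proves part 2.

\medskip\noindent\emph{Step 6: Part 3.}
For a non-root atom $b$, define
\[
\beta_{ij}^b=\frac{t_{ij}^b}{\delta_{ij}}\abs{\ip{\phi_b(i),\phi_b(j)}}.
\]
Set $\beta_{ij}^b=0$ for the root atom, and let $\beta_{ij}=\sum_b\beta_{ij}^b$. By \eqref{eq:cutoff} and \eqref{eq:atomenergy},
\[
\sum_{i<j}\beta_{ij}^2\lesssim L\sum_{b\text{ non-root}}s_b^2\norm{S_b}_F^2\lesssim L^2\mathcal A.
\]

Let $\chi$ be either $\chi_b$ or $\chi_a\chi_b$ with $a\preceq b$. We claim that
\begin{equation}\label{eq:increment}
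\norm{[\chi\phi_b]_{ij}}\lesssim\delta_{ij}+\beta_{ij}^b.
\end{equation}
We have $\norm{[\phi_b]_{ij}}\leq3\delta_{ij}$, which settles the case of the root atom. Otherwise, put $t=t_{ij}^b\leq1$ and $u=\min\{\norm{\phi_b(i)},\norm{\phi_b(j)}\}$. Since $\abs{[\chi]_{ij}}\lesssim t$, the product rule gives $\norm{[\chi\phi_b]_{ij}}\lesssim\delta_{ij}+tu$. Now \eqref{eq:increment} follows from
\[
tu\leq\delta_{ij}+\frac{tu^2}{\delta_{ij}},\qquad u^2\leq\ip{\phi_b(i),\phi_b(j)}+\frac12\norm{[\phi_b]_{ij}}^2.
\]
Summing \eqref{eq:increment} over the atoms whose cutoff is nonzero at $i$ or $j$ yields $\norm{g_{ij}}\lesssim rL\nu_{ij}$ and
\begin{equation}\label{eq:total}
\sum_b\norm{[\chi_b\phi_b]_{ij}}\lesssim\nu_{ij}.
\end{equation}

Finally, \eqref{eq:expand} gives $y_{ij}=Gz_{ij}-v$, where
\[
v=\sum_b\left(O_bO_b^TG[\chi_b\gamma_b]_{ij}+R_bG^T[\chi_b\eta_b]_{ij}\right).
\]
Since $\norm{O_bO_b^T}_F^2=r$ and $\norm{R_b}_F^2\leq4r$, the triangle inequality and \eqref{eq:total} give $\EE\norm v^2\lesssim r\nu_{ij}^2$. For any orthogonal projector $P$,
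\[
\EE\norm{Py_{ij}}^2=(\tr P)\zeta_{ij}^2-2\EE\ip{PGz_{ij},v}+\EE\norm{Pv}^2.
\]
The cross term is
\[
\EE\ip{PGz_{ij},v}=\sum_b\left(\tr(PO_bO_b^T)\ip{z_{ij},[\chi_b\gamma_b]_{ij}}+\ip{[\chi_b\eta_b]_{ij},PR_bz_{ij}}\right),
\]
whose absolute value is at most $Cr\zeta_{ij}\nu_{ij}$. Taking $P=I_k$ and $P=P_{ij}$, and using $\tr P_{ij}\geq k-1$ and $\zeta_{ij}\lesssim\nu_{ij}$, proves the two remaining inequalities.
\end{proof}

\section{Application: Localization from Noisy Ranges}

Consider sensors at unknown positions $z_1,\dots,z_n\in\RR^r$ that report ranges $d_{ij}\geq0$ for all pairs. Let $\sigma$ be the root mean square of the errors $d_{ij}-\zeta_{ij}$, and assume $0<\sigma\leq d_{\max}$. The errors may be dependent or adversarial. Apply Theorem~\ref{thm:main} with $\epsilon=1$ and $\tau=\sigma$. If
\[
k\geq Cr(\log n)^3\left(\log\frac{nd_{\max}}\sigma\right)^2,
\]
then every local minimizer satisfies $f(X)\leq3\binom n2\sigma^2$. By the triangle inequality,
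\[
\Biggl(\binom n2^{-1}\sum_{i<j}\left(\norm{x_i-x_j}-\norm{z_i-z_j}\right)^2\Biggr)^{1/2}\leq(1+\sqrt3)\,\sigma.
\]
Thus any local search that reaches a local minimizer recovers the true distances to within three times the noise level, whatever its initialization. This includes sensors that are tightly clustered or nearly coplanar. Theorem~\ref{thm:yz} gives no such conclusion for \eqref{eq:sstress}, since it requires exact data.

\section{Conclusion}

We studied how the search dimension affects the local minima of Kruskal's raw stress. We built multiscale dual multipliers for its optimality conditions. They show that polylogarithmic overparameterization removes all spurious local minima for exact data, and that it makes every local minimizer competitive with the best low-dimensional configuration for arbitrary data. We also showed that one extra dimension is not enough. Whether $k=O(r)$, or even $k=r+2$, suffices for all exact data remains open, as does the case of general weights or missing pairs.

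\appendix

\section{Proofs of Lemma~\ref{lem:plane} and Lemma~\ref{lem:fit}}\label{sec:appendix}

\begin{proof}[Proof of Lemma~\ref{lem:plane}]
Let $v_i=(x_i,z_i,\tau\mathbf e_i/\sqrt2)$, where $\mathbf e_i$ is the $i$th coordinate vector of $\RR^n$. Then $\norm{v_{ij}}=\delta_{ij}$. Put $\Lambda=\log(2n^2)$ and $p_i=\Gamma v_i/\sqrt{2\Lambda}$, where $\Gamma$ is a standard Gaussian matrix with two rows. We have $\norm{p_{ij}}^2=\delta_{ij}^2U_{ij}/\Lambda$, where each $U_{ij}$ is exponential with mean $1$.

Each of the events $U_{ij}<1/(2n^2)$ and $U_{ij}>\Lambda$ has probability at most $1/(2n^2)$. With probability at least $1/2$, none of them occurs for any pair. Moreover,
\[
\EE\left[U_{ij}^{-1}\mathbf 1_{\{U_{ij}\geq1/(2n^2)\}}\right]\leq\Lambda+1.
\]
By Markov's inequality, with probability at least $3/4$,
\[
\sum_{i<j}\frac{E_{ij}^2}{\delta_{ij}^2}U_{ij}^{-1}\mathbf 1_{\{U_{ij}\geq1/(2n^2)\}}\leq4(\Lambda+1)\sum_{i<j}\frac{E_{ij}^2}{\delta_{ij}^2}.
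\]
Some outcome has both properties. Since $\Lambda\leq2n^2$, it satisfies all claims of the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fit}]
By the choice of $q$, we may assume that $X$ and $Z$ have weighted mean zero. Let $D$ and $\Delta$ be as in \eqref{eq:gram}, so that $\abs{\tr\Delta}\leq\Theta/2$ and $\norm\Delta_F\leq\Theta/2$. Take a polar decomposition $X^TD^2Z=OW$ with $O^TO=I_r$ and $W\succeq0$. Put $A=DX$, $B=DZO^T$, $H=A-B$ and $F=A+B$. Then
\[
S=H^TH,\qquad\Delta=AA^T-BB^T=\frac12(HF^T+FH^T),\qquad A^TB=OWO^T\succeq0.
\]
Hence $H^TF$ is symmetric and $F^TF=S+4A^TB\succeq S$. As in \citet{GJZ2017},
\[
2\norm\Delta_F^2=\tr(SF^TF)+\norm{H^TF}_F^2\geq\norm S_F^2,
\]
which gives $\norm S_F\leq\Theta$.

For the trace, let $\Pi=I_k-OO^T$. Since $B\Pi=0$,
\[
\tr S=\tr(SOO^T)+\norm{A\Pi}_F^2\leq\sqrt r\,\Theta+\norm{A\Pi}_F^2.
\]
Let $P$ be the orthogonal projector onto the column space of $B$, which has rank at most $r$. Because $B^TA\Pi=0$, we have $PA\Pi=0$. Therefore,
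\[
\norm{A\Pi}_F^2\leq\norm{(I_n-P)A}_F^2=\tr\Delta-\tr(P\Delta)\leq\abs{\tr\Delta}+\sqrt r\norm\Delta_F\leq\sqrt r\,\Theta.\qedhere
\]
\end{proof}

\end{document}
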